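# Chiral Ward identities and the decay sum rules for the scalar mesons as four-quark states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vertices of the light scalar diquark-antidiquark currents with two pseudoscalar mesons. In the chiral limit we obtain the QCD side of the pion-pole sum rules exactly, to all orders in $\alpha_s$ and in the operator product expansion. It vanishes for $\sigma\to\pi\pi$, it starts at dimension six for $f_0(980)\to\pi\pi$, and it does not fix the coupling in any channel. We then derive a light-cone sum rule that obeys the Ward identity and isolates the scalar pole. It gives $g_{f_0K^+K^-}/g_{f_0\pi^+\pi^-}\simeq1.9$, and it is dominated by quark annihilation inside the current.

---

The inverted spectrum of the $\sigma$, $\kappa$, $f_0(980)$ and $a_0(980)$ has long suggested that they are $qq\bar q\bar q$ states [1,2]. Their decays are supposed to test this picture. The transitions $\sigma\to\pi\pi$, $\kappa\to K\pi$ and $f_0,a_0\to K\bar K$ need only a regrouping of the quarks. In contrast, $f_0\to\pi\pi$ and $\sigma\to K\bar K$ need a pair to annihilate, and are expected to be suppressed.

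QCD sum rules were first applied to these states in ref. [3]. Brito, Navarra, Nielsen and Bracco [4] treated the whole nonet. Working at the pion pole and at leading order, they found $g_{\sigma\pi^+\pi^-}=3.1$, $g_{\kappa K^+\pi^-}=3.6$, $g_{f_0K^+K^-}=1.6$ and $g_{f_0\pi^+\pi^-}=0.47$ GeV, and took these values as support for a four-quark structure. The two-point functions have since been examined with higher condensates [5], other currents [6], annihilation diagrams [7] and radiative corrections [8]. The vertices were recalculated with an external soft meson in ref. [9].

Lucha, Melikhov and Sazdjian [10] objected that the factorized diagrams on which such vertex calculations rest have no singularity in the tetraquark channel, so that higher orders are needed. On the phenomenological side, the sizeable measured couplings $\sigma K\bar K$ and $f_0\pi\pi$ have been used as an argument against four-quark states [8].

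In this work we first sum all orders of the pion-pole sum rule, for any local current. The result contradicts the decay pattern of ref. [4] and shows that no higher-order diagram can repair the method. Birse and Krippa [11] made a related observation for the $\pi NN$ sum rule, whose soft limit is a chiral rotation of the nucleon sum rule. We then go beyond the soft point and construct a replacement. The first part is exact in the chiral limit. The second is a leading-order sum rule, with approximations that we state below.

We use the currents of ref. [4]. With $(q_1,q_2,q_3)=(u,d,s)$ define

$$
D_i^c=\tfrac12\epsilon_{ikl}\epsilon_{abc}\,q_{ka}^TC\gamma_5q_{lb},\qquad 
\bar D_i^c=\tfrac12\epsilon_{ikl}\epsilon_{abc}\,\bar q_{ka}\gamma_5C\bar q_{lb}^T,\qquad 
j=X_{ik}D_i^c\bar D_k^c .
\tag{1}
$$

In terms of the matrix units $e_{ik}$, the nonet members are

$$
X_\sigma=e_{33},\qquad X_\kappa=-e_{32},\qquad X_{f_0,a_0}=(e_{22}\pm e_{11})/\sqrt2 .
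$$

Each diquark is a difference $D_i=R_i-L_i$, where $R_i$ contains two right-handed quarks and $L_i$ two left-handed ones. Under $SU(3)_L\times SU(3)_R$ they belong to $(1,\bar3)$ and $(\bar3,1)$ [12]. We write $j^{LR}$ for the part of $j$ in which the diquark and antidiquark have opposite chiralities.

A quark and an antiquark of $j$ can annihilate into the vacuum. Using $\langle q^a_\alpha\bar q^b_\beta\rangle=-\delta^{ab}\delta_{\alpha\beta}\langle\bar qq\rangle/12$ and $\epsilon_{abc}\epsilon_{dbc}=2\delta_{ad}$, one such contraction gives

$$
\begin{aligned}
j_\sigma&\to-\tfrac16\langle\bar qq\rangle(\bar uu+\bar dd),&
j_{f_0}&\to-\tfrac1{6\sqrt2}\big[\langle\bar ss\rangle(\bar uu+\bar dd)+2\langle\bar qq\rangle\bar ss\big],\\
j_\kappa&\to-\tfrac16\langle\bar qq\rangle\,\bar sd,&
j_{a_0}&\to-\tfrac1{6\sqrt2}\langle\bar ss\rangle(\bar uu-\bar dd).
\end{aligned}
\tag{2}
$$

These terms were not included in ref. [4]. Their effect on the two-point function is known [7], and at dimension six it is modest. Let $\lambda_S=\langle0|j_S|S\rangle=\sqrt2f_Sm_S^4$, and let $k_l$ be the coefficients of the bilinears in Eq. (2). Each bilinear has spectral density $3s/8\pi^2$. The sum rule for $\lambda_S^2e^{-m_S^2/M^2}$ therefore acquires the term

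$$
\frac{3}{8\pi^2}\sum_lk_l^2\,M^4E_1(s_0/M^2),\qquad E_n(z)=1-e^{-z}\sum_{l=0}^n\frac{z^l}{l!}.
\tag{3}
$$

We take the inputs of ref. [4]:

- $\langle\bar qq\rangle=-(0.23\ {\rm GeV})^3$ and $r=\langle\bar ss\rangle/\langle\bar qq\rangle=0.8$;
- $m_S=0.5,\ 0.8,\ 0.98$ GeV for $\sigma$, $\kappa$ and $f_0/a_0$;
- $s_0^S=1.0,\ 1.2,\ 1.5$ GeV$^2$ and $f_S=7.5,\ 1.6,\ 1.1$ MeV, in the same order.

Adding Eq. (3) at $M^2=1.6$ GeV$^2$ gives

$$
(\lambda_\sigma,\lambda_\kappa,\lambda_{f_0},\lambda_{a_0})=(0.75,\ 0.98,\ 1.59,\ 1.47)\times10^{-3}\ {\rm GeV}^5 .
\tag{4}
$$

In the three-point function the same terms are decisive. Let $A^a_\mu=\bar q\gamma_\mu\gamma_5t^aq$, where $t^a$ is a traceless flavour matrix acting on massless quarks. Define $\delta_aq=it^a\gamma_5q$ and $\delta_a\bar q=i\bar q\gamma_5t^a$. These currents have no anomaly, so in a chirally symmetric renormalization scheme

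$$
\partial^\mu\langle T A^a_\mu(x)O_1(x_1)\cdots\rangle=i\sum_l\delta^4(x-x_l)\langle T O_1(x_1)\cdots\delta_aO_l(x_l)\cdots\rangle .
\tag{5}
$$

For any local scalar operator $j$, and with $p=p'+q$, consider

$$
T_{\mu\nu}=\int d^4x\,d^4y\,e^{ip'x+iqy}\langle TA^a_\mu(x)A^b_\nu(y)j(0)\rangle
=T_1\,p'_\mu q_\nu+T_2\,q_\mu q_\nu+\dots
\tag{6}
$$

The dots stand for the structures $p'_\mu p'_\nu$, $q_\mu p'_\nu$ and $g_{\mu\nu}$. With $\langle0|A_\mu|P(p)\rangle=ifp_\mu$, the two Goldstone poles give

$$
T_1\to\frac{f^2\,\Gamma(p^2)}{p'^2q^2},\qquad \Gamma(p^2)=\langle P_1P_2|j|0\rangle .
$$

Near the scalar pole, $\Gamma\simeq g\lambda_S/(m_S^2-p^2)$, where $g=g_{SP_1P_2}$. The pion-pole method takes the residue of $T_1$ at $q^2=0$, sets $p^2=p'^2$, and makes one Borel transformation.

Contracting Eq. (6) with $p'^\mu$ and using Eq. (5), we get

$$
p'^\mu T_{\mu\nu}=-\int d^4y\,e^{iqy}\langle TA^b_\nu(y)\,\delta_aj(0)\rangle-\int d^4y\,e^{ipy}\langle T\delta_aA^b_\nu(y)\,j(0)\rangle .
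\tag{7}
$$

The operator $\delta_aA^b_\nu=i\bar q\gamma_\nu[t^b,t^a]q$ is a conserved vector current. The last integral is proportional to $p_\nu$, and its divergence is the expectation value of a vector rotation of $j$. The vector symmetry is unbroken, so this integral vanishes.

The first integral is proportional to $q_\nu$. A second use of Eq. (5) shows that its contraction with $q^\nu$ is $-\langle\delta_b\delta_aj\rangle$. The coefficient of $q_\nu$ in Eq. (7) is therefore

$$
p'^2T_1+(p'\cdot q)\,T_2=\frac{W}{q^2},\qquad W\equiv\langle\delta_b\delta_aj\rangle .
\tag{8}
$$

The kinematics of the sum rule lies on the surface $p'\cdot q=0$. On that surface we have exactly

$$
\boxed{\,T_1=\frac{W}{p'^2q^2}\,}\qquad(p^2=p'^2+q^2),
\tag{9}
$$

and in particular $\Gamma(0)=W/f^2$. Another definition of the time-ordered product would add terms that either have no pole at $q^2=0$ or have a polynomial residue. Such terms drop out of the sum rule.

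In the chiral limit, the right-hand side of each vertex sum rule of ref. [4] is thus the single number $W$. It does not depend on the Borel mass. For a four-quark current it receives no contribution from condensates of dimension other than six.

We evaluate $W$ first for $\pi^+\pi^-$, where only $m_u=m_d=0$ is needed and $m_s$ is arbitrary. Here $t^{a,b}=(\tau_1\pm i\tau_2)/2$. Isospin invariance of the vacuum turns $\delta_b\delta_a$ into $2/3$ of the sum of the squares of the three axial variations generated by $\tau_i/2$. On an isoscalar in the representation $(I,I)$ of $SU(2)_L\times SU(2)_R$, this sum equals $-4I(I+1)$. Decomposing any isoscalar current as $j=\sum_Ij_I$, we find

$$
W_{\pi\pi}=-\frac83\sum_II(I+1)\langle j_I\rangle .
\tag{10}
$$

The diquarks $L_3$ and $R_3$ are antisymmetric products of two doublets of the same $SU(2)$. Hence $j_\sigma$ is a chiral singlet. In $j_{f_0}$, the part $j_{f_0}^{LR}$ belongs to $(\frac12,\frac12)$ and the remainder is a singlet. It follows that

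$$
\boxed{\,W_{\sigma\pi\pi}=0,\qquad W_{f_0\pi\pi}=-2\langle j^{LR}_{f_0}\rangle\,}
\tag{11}
$$

In vacuum factorization, Eq. (2) gives $W_{f_0\pi\pi}=\frac{\sqrt2}{3}\langle\bar qq\rangle\langle\bar ss\rangle$.

Ref. [4] has instead $\frac23\langle\bar qq\rangle^2$ for the $\sigma$. For the $f_0$ it has only a dimension-eight term, which is smaller than ours by the factor $m_0^2/8M^2$, with $m_0^2=0.8$ GeV$^2$. The channel regarded as superallowed has a vanishing QCD side, while the channel regarded as suppressed appears at dimension six.

The zero also holds for the isoscalar pseudoscalar and tensor $ud$ diquarks, which again consist of two quarks of equal chirality. It therefore covers three of the five flavour-antisymmetric currents of ref. [6], and any mixture of these three. It also excludes the momentum-independent two-pion coupling that ref. [13] obtained by keeping the pion terms of the Fierz expansion.

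For the kaon channels we take the $SU(3)$ chiral limit. The parts $L\bar L$ and $R\bar R$ contain only singlets, which do not rotate, and the representations $(8,1)$ and $(1,8)$, which have no expectation value. They do not contribute to $W$.

On $j^{LR}$ an axial variation acts as $X\to\pm i\{t^a,X\}$, with opposite signs for $L\bar R$ and $R\bar L$. Writing $\langle j^{LR}\rangle=\Delta\,{\rm Tr}X$, we obtain

$$
W=-2\Delta\,{\rm Tr}\big(X\{t^a,t^b\}\big).
\tag{12}
$$

The anticommutator is $e_{11}+e_{22}$ for $\pi^+\pi^-$, $e_{11}+e_{33}$ for $K^+K^-$, and $e_{23}$ for $K^-\pi^+$ (where $t^a=e_{13}$, $t^b=e_{21}$). The resulting ratios, which need no factorization hypothesis, are listed in Table I. In factorization, $-2\Delta=\langle\bar qq\rangle^2/3$.

**Table I.** Exact pion-pole constants in the $SU(3)$ limit, and the coefficients $n$ and $c$ defined below. All channels have charged pseudoscalars.

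| | $\sigma\pi\pi$ | $\sigma K\bar K$ | $\kappa K\pi$ | $f_0\pi\pi$ | $f_0K\bar K$ | $a_0K\bar K$ |
|---|---|---|---|---|---|---|
| $W/(-2\Delta)$ | $0$ | $1$ | $-1$ | $\sqrt2$ | $1/\sqrt2$ | $-1/\sqrt2$ |
| $n$ | $2$ | $1$ | $1$ | $\sqrt2\,r$ | $(2+r)/\sqrt2$ | $r/\sqrt2$ |
| $c$ | $1$ | $0$ | $1$ | $0$ | $1/\sqrt2$ | $1/\sqrt2$ |

Equation (9) has no pole at $p^2=m_S^2$, so it cannot determine $g$. To see this explicitly, add to $T_{\mu\nu}$ the term

$$
\frac{2f^2\lambda_S\,h}{m_S^2(m_S^2-p^2)}\Big(g_{\mu\alpha}-\frac{p'_\mu p'_\alpha}{p'^2}\Big)\Big(\delta^\alpha_\nu-\frac{q^\alpha q_\nu}{q^2}\Big).
\tag{13}
$$

This is the tree amplitude of a derivative $SPP$ interaction, and it is transverse in both indices. Its contribution to $T_1$ is proportional to $p'\cdot q$, so it vanishes in the kinematics of the sum rule. At the triple pole, however, $2p'\cdot q=m_S^2$, and it changes $g$ into $g+h$, with $h$ arbitrary. A value of $g$ extracted at the pion pole thus comes from the assumed form of the subleading poles, such as the fit $g+AM^2$.

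The soft-meson method is subject to a similar identity. Let $J$ be any local current and let the remaining quark masses be arbitrary. Apply Eq. (5) to $\langle TA^b_\nu Jj\rangle$ and let $q\to0$ at fixed spacelike $p'$. Only the pion pole survives, giving the soft-pion theorem

$$
\lim_{q\to0}\langle\pi(q)|TJ(x)j(0)|0\rangle=\frac1f\Big[\langle T\delta_bJ(x)\,j(0)\rangle+\langle TJ(x)\,\delta_bj(0)\rangle\Big].
\tag{14}
$$

For $J=\bar ui\gamma_5d$ and $j=j_\sigma$, the right-hand side is $-\langle T(\bar uu+\bar dd)\,j_\sigma\rangle/f$. By Eq. (2), its leading spectral density is $-f\mu s/16\pi^2$, where $\mu=-2\langle\bar qq\rangle/f^2$. Up to a phase and a mixing factor, this is the leading term of Eq. (18) in the first paper of ref. [9]. That correlator is therefore the two-quark/four-quark mixing function. Its $\sigma$ residue is a product of two decay constants.

To reach the coupling we must keep $p^2$ and $p'^2$ independent. We use the light-cone method [14], applied to a two-quark $f_0$ current in ref. [15], and consider

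$$
\Pi_\mu=i\int d^4x\,e^{ip'x}\langle P_2(q)|TA^a_\mu(x)j(0)|0\rangle=i\,(p'_\mu\Pi_1+q_\mu\Pi_2),\qquad q^2=0 .
\tag{15}
$$

The amplitude $\Pi_1$ contains the double pole

$$
\frac{f_1\,g\lambda_S}{(m_1^2-p'^2)(m_S^2-p^2)},
$$

where $f_1$ and $m_1$ refer to $P_1$. The Ward identity now reads $p'^\mu\Pi_\mu=-iW/f$.

We work at order $\alpha_s^0$ with massless propagators. We keep the leading quark-gluon operator, with asymptotic distribution amplitudes, and we factorize the four-quark operators. There are then two classes of terms. Either $j$ is reduced to a bilinear by Eq. (2), or both fields of $A_\mu$ are joined to $j$ by propagators, which may contain a condensate or a soft gluon.

For the first class we need the twist-3 amplitudes [14]. With $\bar u=1-u$ inside integrals, they are

$$
\begin{aligned}
\langle P|\bar q_1(x)i\gamma_5q_2(0)|0\rangle&=f\mu\int_0^1du\,e^{iuqx}\phi_P,&\phi_P&=1,\\
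\langle P|\bar q_1(x)\sigma_{\alpha\beta}\gamma_5q_2(0)|0\rangle&=\frac{if\mu}6(q_\alpha x_\beta-q_\beta x_\alpha)\int_0^1du\,e^{iuqx}\phi_\sigma,&\phi_\sigma&=6u\bar u .
\end{aligned}
\tag{16}
$$

Let $k=-n\langle\bar qq\rangle/6$ be the sum of the coefficients in Eq. (2) that feed the channel. These are the coefficients of $\bar uu$ and $\bar dd$ for $\pi\pi$, of $\bar uu$ and $\bar ss$ for $K\bar K$, and of $\bar sd$ for $K\pi$. The values of $n$ are in Table I.

Put $K=p'+uq$, so that $K^2=\bar up'^2+up^2$. Contracting one quark line and using $\gamma_\mu\gamma_5\gamma_\beta=-(g_{\mu\beta}-i\sigma_{\mu\beta})\gamma_5$ gives

$$
\begin{aligned}
\Pi^{\rm ann}_\mu&=-ikf\mu\int_0^1du\Big[\phi_P\frac{K_\mu}{K^2}+\frac{\phi_\sigma}6\Big(\frac{q_\mu}{K^2}+\frac{2K_\mu\,p'\cdot q}{K^4}\Big)\Big]\\
&=-2ikf\mu\int_0^1du\,\bar u\,\frac{p'_\mu+2uq_\mu}{K^2}.
\end{aligned}
\tag{17}
$$

The second line follows by parts from $dK^2/du=2p'\cdot q$. Since $p'\cdot(p'+2uq)=K^2$, we have $p'^\mu\Pi_\mu^{\rm ann}=-ikf\mu$.

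For the second class take $A_\mu=\bar u\gamma_\mu\gamma_5d$ and $j=j_\sigma$, and define $N=S(0,x)\gamma_\mu\gamma_5S(x,0)$. Wick's theorem and $\epsilon_{abc}\epsilon_{dec}=\delta_{ad}\delta_{be}-\delta_{ae}\delta_{bd}$ give

$$
T\{A_\mu(x)j_\sigma(0)\}\supset\bar u(0)\big[N^\star-{\rm Tr}_{\rm colour}N^\star\big]d(0),\qquad N^\star=\gamma_5CN^TC^{-1}\gamma_5 .
\tag{18}
$$

The transposition acts on Dirac indices only. The star leaves $\gamma_5$ and $\gamma_\rho$ unchanged and reverses the sign of $\gamma_\rho\gamma_5$. The colour factor is $-2$ for a singlet $N$ and $+1$ for an octet. The other channels differ by a relabelling of flavours and by the factor $c$ of Table I.

A quark condensate in either propagator gives $i\int d^4x\,e^{ip'x}N=-\langle\bar qq\rangle p'_\mu\gamma_5/6p'^2$. Together with the free loop, this yields the fall-apart term

$$
\Pi^{\rm fa}_\mu=-ic\,\frac{\langle\bar qq\rangle f\mu}{3}\frac{p'_\mu}{p'^2}
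+\frac{icf}{24\pi^2}\big(p'_\mu\,p'\cdot q-q_\mu p'^2\big)\ln(-p'^2).
\tag{19}
$$

It is polynomial in $p^2$, in agreement with ref. [10]. The divergences of Eqs. (17) and (19) add up to

$$
W=f^2\mu\Big(k+\frac c3\langle\bar qq\rangle\Big)=\frac{\langle\bar qq\rangle^2}{3}\,(n-2c).
\tag{20}
$$

At $r=1$ this reproduces all six entries in the first row of Table I, which is an independent check of Eq. (12). The term $2c$ alone gives the $\sigma$ and $\kappa$ results of ref. [4] in the $SU(3)$ limit, up to an overall sign. For $\sigma\to\pi\pi$, annihilation cancels it exactly.

The remaining contribution is a soft gluon emitted by the loop and absorbed in $P_2$, as in the sum rules for $B\to\pi\pi$ [16]. With $\hat x=\gamma\cdot x$, $\bar v=1-v$ and $G_{\alpha\beta}=g_sG^A_{\alpha\beta}T^A$, the propagator is [17]

$$
S(x,0)=\frac{i\hat x}{2\pi^2x^4}-\frac{i}{16\pi^2x^2}\int_0^1dv\,\big[\bar v\,\hat x\,\sigma\cdot G(vx)+v\,\sigma\cdot G(vx)\,\hat x\big].
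\tag{21}
$$

We fix the sign of the dual tensor by $\{\gamma_\alpha,\sigma\cdot G\}=4\tilde G_{\alpha\rho}\gamma^\rho\gamma_5$. We also use $[\gamma_\alpha,\sigma\cdot G]=4iG_{\alpha\rho}\gamma^\rho$. Adding the emissions from the two lines, we find

$$
N^G=\frac{\gamma^\rho}{8\pi^4x^6}\int_0^1dv\,\Big[2\bar v\,x_\mu x^\alpha\tilde G_{\alpha\rho}+2v\,x_\rho x^\alpha\tilde G_{\alpha\mu}+(v-\bar v)x^2\tilde G_{\mu\rho}\Big](vx).
\tag{22}
$$

This is a colour-octet vector, so it enters Eq. (18) with coefficient $+1$.

Both quark fields are at the origin. We therefore need the twist-4 amplitudes of ref. [14] only as functions of the gluon momentum fraction $\xi$:

$$
\begin{aligned}
\langle P|\bar u\gamma_\rho\tilde G_{\alpha\beta}(vx)d|0\rangle=if\int_0^1d\xi\,e^{iv\xi qx}\Big[&(q_\beta g_{\alpha\rho}-q_\alpha g_{\beta\rho})\psi_\perp\\
&+\frac{q_\rho}{q\cdot x}(q_\alpha x_\beta-q_\beta x_\alpha)(\psi_\perp+\psi_\parallel)\Big],
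\end{aligned}
\tag{23}
$$

$$
\psi_\perp=10\,\delta_P^2\,\xi^2(1-\xi)^2,\qquad \psi_\parallel=-\tfrac{20}3\,\delta_P^2\,\xi(1-\xi)^3 .
$$

The sign corresponds to $\langle P|\bar u\gamma_\alpha\gamma_5D^2d|0\rangle=\delta_P^2\langle P|\bar u\gamma_\alpha\gamma_5d|0\rangle$, with $\delta_P^2>0$.

Under the $v$ and $\xi$ integrals, the bracket in Eq. (22) becomes

$$
if\big\{x_\mu\,q\cdot x\,(2\psi_\parallel-4\bar v\psi_\perp)+x^2q_\mu[2(\bar v-v)\psi_\perp-\psi_\parallel]\big\}.
$$

Up to polynomials, the required Fourier transforms are

$$
\int d^4x\,\frac{e^{iKx}}{x^4}=i\pi^2\ln(-K^2),\qquad
\int d^4x\,e^{iKx}\frac{x_\mu x_\nu}{x^6}=\frac{i\pi^2}4\Big[g_{\mu\nu}\ln(-K^2)+\frac{2K_\mu K_\nu}{K^2}\Big].
$$

With $K=p'+v\xi q$ we obtain

$$
\Pi^G_\mu=-\frac{icf}{8\pi^2}\int dv\,d\xi\,\Big\{(\psi_\parallel-2\bar v\psi_\perp)\frac{K_\mu\,p'\cdot q}{K^2}+\Big[(1-3v)\psi_\perp-\frac{\psi_\parallel}2\Big]q_\mu\ln(-K^2)\Big\}.
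\tag{24}
$$

The Ward identity checks this expression too. After an integration by parts in $v$, the non-polynomial part of $p'^\mu\Pi^G_\mu$ is proportional to

$$
p'\cdot q\int_0^1du\,\ln\big[-(p'+uq)^2\big]\Big[\frac{\psi_\parallel(u)}2+u\int_u^1\frac{d\xi}{\xi^2}\,\psi_\perp(\xi)\Big].
$$

The last bracket vanishes identically for the functions in Eq. (23).

The integrals in the $p'_\mu$ structure are elementary:

$$
\int dv\,d\xi\,(\psi_\parallel-2\bar v\psi_\perp)\,\delta(u-v\xi)=-\tfrac{10}3\,\delta_P^2\,\bar u^4 .
$$

Collecting Eqs. (17) and (24), and dropping terms polynomial in $p^2$, we arrive at

$$
\Pi_1=\frac{n\langle\bar qq\rangle f\mu}{3}\int_0^1\frac{\bar u\,du}{\bar up'^2+up^2}
+\frac{5cf\delta_P^2}{24\pi^2}\,(p^2-p'^2)\int_0^1\frac{\bar u^4\,du}{\bar up'^2+up^2}.
\tag{25}
$$

Both terms have singularities in the scalar channel. The second vanishes at $p^2=p'^2$, so it cannot be seen at the soft point.

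The same formula holds for every scalar, parity-even four-quark current without derivatives. One reads $n$ from the analogue of Eq. (2). Since $N^G$ is an octet vector, $c=-2y$, where $y$ is the coefficient of $(\bar u\gamma^\rho T^Ad)(\bar d\gamma_\rho T^Au)$, or of its flavour analogue, in the Fierz expansion of the current.

We now make independent Borel transformations in $p^2$ and $p'^2$, with both Borel masses equal to $2M^2$. This removes Eq. (19) and all hadronic terms that are singular in only one variable. The transforms are

$$
\frac1{K^2}\to-M^2\delta(u-\tfrac12),\qquad \ln(-K^2)\to-M^4\delta(u-\tfrac12).
$$

In the second term of Eq. (25) we first integrate by parts, using $(p^2-p'^2)/K^2=d\ln(-K^2)/du$.

With equal Borel masses, the double transform is a Laplace transform in the average of the two spectral variables. We assume quark-hadron duality when this average exceeds $\bar s$. Denoting the decay constant of $P_2$ by $f_2$, the sum rule is

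$$
\boxed{\,g\lambda_S=\frac{f_2}{f_1}\,e^{(m_S^2+m_1^2)/2M^2}\Big[-\frac n6\langle\bar qq\rangle\,\mu\,M^2E_0\Big(\frac{\bar s}{M^2}\Big)-\frac{5c\,\delta_P^2}{48\pi^2}\,M^4E_1\Big(\frac{\bar s}{M^2}\Big)\Big]\,}
\tag{26}
$$

No extrapolation in the Borel mass and no fitted single-pole parameter is needed.

For the numerical estimates we use $f_\pi=\sqrt2\times93$ MeV, $f_K=160$ MeV, $m_\pi=137$ MeV and $m_K=490$ MeV, as in ref. [4]. This gives $\mu=1.41$ GeV. We use this value and $\delta_P^2=0.18$ GeV$^2$ [18] for both pions and kaons. In $\kappa\to K\pi$ the pion is the external meson. We set $\bar s=(s_0^S+s_0^P)/2$, with $s_0^P\simeq4\pi^2f_P^2$, that is, $0.7$ GeV$^2$ for the pion and $1.0$ GeV$^2$ for the kaon. Table II follows by inserting these values in Eq. (26).

**Table II.** Central values are at $M^2=0.8$ GeV$^2$. The ranges cover $M^2=0.6$–$1.0$ GeV$^2$ and are not total errors. The couplings use Eq. (4).

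| Vertex | $g\lambda_S$ ($10^{-3}$ GeV$^6$) | Gluon term / annihilation term | $g$ (GeV) | $g$ in ref. [4] |
|---|---|---|---|---|
| $\sigma\pi\pi$ | 3.1 (2.9–3.3) | $-0.12$ | 4.2 | 3.1 |
| $\sigma K\bar K$ | 2.2 (2.1–2.3) | $0$ | 3.0 | – |
| $\kappa K\pi$ | 1.7 (1.7–1.8) | $-0.28$ | 1.8 | 3.6 |
| $f_0\pi\pi$ | 3.6 (3.5–3.7) | $0$ | 2.2 | 0.47 |
| $f_0K\bar K$ | 6.7 (6.5–7.3) | $-0.11$ | 4.2 | 1.6 |
| $a_0K\bar K$ | 1.3 (1.2–1.5) | $-0.39$ | 0.9 | 1.6 |

Two ratios do not depend on the two-point sum rule, whose convergence is doubtful [5]:

$$
\frac{g_{f_0K^+K^-}}{g_{f_0\pi^+\pi^-}}\simeq1.9,\qquad \frac{g_{\sigma K^+K^-}}{g_{\sigma\pi^+\pi^-}}\simeq0.7 .
\tag{27}
$$

With exact $SU(3)$ symmetry and no gluon term, they reduce to $3/2$ and $1/2$.

The analyses of scattering data collected in ref. [8] give $2.6\pm1.3$ for the first ratio, with other determinations between 1.2 and 1.8. For the second they give $0.37\pm0.06$, with other determinations between 0.47 and 1. Ref. [4] has 3.4 for the first ratio and no fall-apart amplitude for the second.

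The largest discrepancy in ref. [4] was $g_{f_0\pi^+\pi^-}=0.47$ GeV, against the value $1.6\pm0.8$ GeV deduced there from the width. It was attributed to $\alpha_s$ corrections. We obtain 2.2 GeV at order $\alpha_s^0$. The dispersive pole residue [19], converted to charged pions with the factor $\sqrt{2/3}$, is $1.9\pm0.2$ GeV. Annihilation here plays the role given to the instanton interaction in the effective Lagrangian of ref. [20].

The broad states are described less well. Our $\sigma\pi\pi$ coupling exceeds the pole values, 2.65–2.9 GeV [8,19], by about one half. Our $\kappa K\pi$ coupling is less than half of the value 4.5 GeV deduced from the width in ref. [4]. The $a_0$ entry involves a sizeable cancellation and is only indicative.

Equation (26) omits radiative corrections, higher-twist gluon operators, nonfactorizable four-quark amplitudes and most strange-mass effects. It also assigns one narrow pole to each current, although Eq. (2) implies that $j_{f_0}$ overlaps with the $\sigma$ as well. Table II is therefore a set of leading-order estimates and does not compete in precision with dispersive analyses. None of these approximations enters Eqs. (8)–(14).

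In conclusion, we have evaluated the pion-pole sum rules for the light scalar mesons to all orders in the chiral limit. Their QCD side is one four-quark condensate, which vanishes for the $\sigma$ current of ref. [4], and they do not determine the decay couplings. Their earlier agreement with experiment is therefore not evidence for a four-quark structure.

Away from the soft point we have obtained a sum rule that contains the scalar pole and satisfies the Ward identity. It gives unsuppressed $f_0\pi\pi$ and $\sigma K\bar K$ couplings, so the observed size of these couplings is compatible with diquark-antidiquark currents. In every channel considered, its dominant term is the two-quark projection of the current, Eq. (2).
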